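\documentclass{ws-procs975x65}

\begin{document}

\title{RADIATION FROM A $D$-DIMENSIONAL COLLISION OF SHOCK WAVES: THE COMPLETE SECOND ORDER TERM AND ITS EXACT VALUE IN SIX DIMENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inelasticity $1/2-1/D$ of a head-on collision of shock waves is the first term of an angular series. We reduce the next term, nonlinear sources included, to an explicit triple integral for every $D>4$. In $D=6$ we evaluate it exactly: the angular distribution is $\frac13-\frac{11}{8}\sin^2\theta+O(\sin^4\theta)$. It follows that the second order estimate, which succeeds in four dimensions, is in six more than twice the value extrapolated from numerical relativity.
\end{abstract}

\bodymatter

\section{The trans-Planckian collision beyond linear theory}

Far above the Planck energy, a collision of two particles becomes a problem in classical gravity\cite{tH}. Each particle is modelled by an Aichelburg-Sexl shock wave\cite{AS}, and one asks what fraction $\epsilon$ of the energy is radiated. Trapped surfaces bound this inelasticity from above\cite{EG}. To estimate it, D'Eath and Payne\cite{DP} treated one shock as a perturbation of the other. In $D=4$ they found $25\%$ at first order and, numerically, $16.4\%$ at second order.

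Coelho, Herdeiro, Rebelo and Sampaio\cite{CHRS} fitted the first order result in $D$ dimensions by $1/2-1/D$, and asked whether higher orders are as simple. Coelho, Herdeiro and Sampaio\cite{CHS} then proved the fit. They also showed that the perturbative series is an expansion about the collision axis,
\begin{equation}
\epsilon=\int_{-1}^{1}\frac{d\cos\theta}{2}\,\epsilon(\theta),\qquad
\epsilon(\theta)=\epsilon_0+\epsilon_1\sin^2\theta+\dots,\qquad \epsilon_0=\frac12-\frac1D ,
\label{series}
\end{equation}
in which $\epsilon_1$ requires the second order metric. They computed the surface terms of $\epsilon_1$, which propagate the initial data. The volume terms, sourced by the nonlinearity of Einstein's equations, remained open\cite{CHS,thesis}. Recent shock wave waveforms\cite{BRV,Rosi} resum the strong source but are linear in the weak one.

Here we include the volume terms. For every $D>4$ we obtain $\epsilon_1$ as the integral (\ref{main}) below, and we show that
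\begin{equation}
\epsilon_1=-\frac{11}{8}\qquad (D=6).
\label{result}
\end{equation}
To our knowledge this is the first complete second order coefficient above four dimensions, and the first exact one in any dimension. As in Refs.~\refcite{DP,CHS}, we work order by order and do not address the convergence of the series.

\section{Extracting the second order radiation}

Let $n=D-2$, let $\Omega$ be the area of the unit $S^{n-1}$, and take the background $-2du\,dv+dx^2$ with $x\in\mathbb R^n$ and $\rho=|x|$. Define
\[
\Phi=\frac{\rho^{2-n}}{n-2},\qquad T_{ij}(x)=\frac{x_ix_j}{\rho^2}-\frac{\delta_{ij}}{n},\qquad w=v-\Phi ,
\]
so that $\partial_i\partial_j\Phi=n\rho^{-n}T_{ij}$. Just behind the strong shock, on $u=0$, the transverse metric is exactly\cite{DP,HSR} the matrix $g=[1+w\Theta(w)\,\partial\partial\Phi]^2$. Orders are counted in powers of $\partial\partial\Phi$, the tidal field of the weak shock. If $H$ is the traceless part of $\ln g$, the data are
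\begin{equation}
H^{(1)}=2w\Theta(w)\,\partial\partial\Phi,\qquad H^{(2)}=-\tfrac14\big[(H^{(1)})^2\big]^{\rm traceless}.
\label{data}
\end{equation}

We evolve in the light-cone gauge $h_{v\mu}=0$, instead of de Donder gauge. The field vanishes ahead of the weak shock, so $\partial_v^{-1}$ is retarded. At first order it is transverse and traceless, with modes $\exp(-i\omega v-ik^2u/2\omega+ik\cdot x)$, and $1/\omega$ means $1/(\omega+i0)$.

Consider two modes with momenta $p_{1,2}$ and polarizations $\varepsilon_1\varepsilon_1$, $\varepsilon_2\varepsilon_2$. Project the second order equation on $\varepsilon_3\varepsilon_3$, where $\varepsilon_3\cdot(p_1+p_2)=0$. All $\varepsilon_j$ are null with $\varepsilon_j^u=0$; their squares span the traceless transverse tensors. The projection is invariant under linear gauge transformations, and on it $\Box h^{(2)}_{\mu\nu}$ equals\cite{MTW}
\[
\tfrac12h_{\alpha\beta,\mu}h^{\alpha\beta}{}_{,\nu}
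+h^{\alpha\beta}(h_{\alpha\beta,\mu\nu}+h_{\mu\nu,\alpha\beta}-2h_{\alpha(\mu,\nu)\beta})
+h_\nu{}^{\alpha,\beta}(h_{\alpha\mu,\beta}-h_{\beta\mu,\alpha}),
\]
with $h=h^{(1)}$. Put $\omega=-\omega_3=\omega_1+\omega_2$, $P=\omega_1k_2-\omega_2k_1$ and $a_3=\varepsilon_1\cdot\varepsilon_2$, cyclically. The cross terms add up to
\[
-\mathcal Y^2-2(p_1\cdot p_2)\,a_1a_2a_3,\qquad \mathcal Y=\sum_{j=1}^3 a_j\,\frac{\varepsilon_j\cdot P}{\omega_j}.
\]
The last term is $\Box$ of $\frac12h^2$, so the source of $H^{(2)}$ is $-\mathcal Y^2$. This is the known form of the light-cone vertex as a squared Yang-Mills vertex\cite{GS,AT}.

Relative to a free wave, the source oscillates as $\exp(-iuP^2/2\omega\omega_1\omega_2)$. Integrating over $u>0$ and adding (\ref{data}) gives the outgoing amplitude, in projected form:
\begin{equation}
H^{(2)}_{\rm out}=\frac12\int\frac{d\omega_1d^nk_1}{(2\pi)^{n+1}}\,\omega_1\omega_2\,\mathcal V\,H^{(1)}_1H^{(1)}_2,
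\qquad \mathcal V=\frac{\mathcal Y^2}{P^2}-\frac{a_1a_2a_3}{2\omega_1\omega_2}.
\label{out}
\end{equation}
For general traceless symmetric polarizations $A_j$, the product $a_1a_2a_3$ becomes ${\rm tr}A_1A_2A_3$, and $\mathcal Y^2/P^2$ becomes $W(P/|P|)$, where
\begin{equation}
W(e)=\sum_{\rm cyc}\left[\frac{{\rm tr}(A_1A_2)\,e\cdot A_3e}{\omega_3^2}+\frac{2\,e\cdot A_1A_3A_2e}{\omega_1\omega_2}\right].
\label{W}
\end{equation}

Each particle carries light-cone momentum $\Omega/8\pi G$, and the radiation has $T_{vv}={\rm tr}(\partial_vH)^2/32\pi G$. A wave leaves at the angle given by $\xi\equiv k^2/2\omega^2=\tan^2(\theta/2)$. The problem is covariant\cite{DP,CHS} under $(x,v,u)\to(\Lambda x,\Lambda^{2-n}v,\Lambda^nu)$, with $H^{(j)}$ scaling as $\xi^j\sim\Lambda^{-2j(n-1)}$. The radiated light-cone momentum, divided by twice that of a particle, is therefore distributed in $\xi$ as
\begin{equation}
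\frac{\omega^2|H_{\rm out}|^2}{8\Omega}\,\frac{d\omega\,d^nk}{(2\pi)^{n+1}}\ \longrightarrow\ (c_0+c_1\xi+\dots)\,d\xi .
\label{flux}
\end{equation}
Converting momentum to energy gives a factor $1+\xi$, and $|d\cos\theta|/2=d\xi/(1+\xi)^2$. Hence $\epsilon(\theta)=(1+\xi)^3(c_0+c_1\xi+\dots)$. Since $\sin^2\theta=4\xi/(1+\xi)^2$,
\begin{equation}
\epsilon_0=c_0,\qquad \epsilon_1=\tfrac14(3c_0+c_1),
\label{eps}
\end{equation}
in agreement with Eq.~(4.12) of Ref.~\refcite{CHS}.

\section{Reducing the second order term for all $D$}

To isolate $c_j$, multiply the corresponding term of (\ref{flux}) by $\xi^{-j-1}$ and integrate over all momenta. The integral is scale invariant and equals $2(n-1)c_jL$, where $L=\int d\ln\Lambda$. Dividing by $L$ amounts to fixing one length. The weights $\xi^{-j-1}$ contain inverse transverse Laplacians, which we apply to
\[
F=\tfrac12\partial_v^2H^{(1)}=n\rho^{-n}\delta(w)\,T .
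\]
At fixed $v>0$ this is a thin shell at $q\equiv\rho[(n-2)v]^{1/(n-2)}=1$. As $\nabla^2(\rho^mT)=(m-2)(m+n)\rho^{m-2}T$, we have $(-\nabla^2)^{-1}F=nT\min(q^2,q^{-n})/(n+2)$. Thus
\[
2(n-1)c_0L=\frac1\Omega\int dv\,d^nx\;{\rm tr}\,F(-\nabla^2)^{-1}F=\frac{n(n-1)}{n+2}\,L ,
\]
which recovers $c_0=1/2-1/D$. A second inversion gives $\nabla^{-4}F=n\gamma T$, where $\gamma=0$ for $v<0$ and otherwise
\begin{equation}
\gamma(v,\rho)=\frac{\rho^2}{2(n+2)}\times
\left\{\begin{array}{ll}
\dfrac1n-\dfrac{q^2}{n+4}, & q<1,\\[3mm]
\dfrac{q^{-n}}{n}-\dfrac{q^{-n-2}}{n+4},\quad & q>1.
\end{array}\right.
\label{gamma}
\end{equation}
Inserting (\ref{out}) and $H^{(1)}=-2F/\omega^2$ in the interference term of (\ref{flux}),
\begin{equation}
c_1=-\frac{2}{(n-1)\Omega L}\int\prod_{j=1,2}\frac{d\omega_jd^nk_j}{(2\pi)^{n+1}}\;
\frac{\omega^4}{\omega_1\omega_2}\,\mathcal V\,F_1F_2\,(\nabla^{-4}F)^* .
\label{c1}
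\end{equation}

We now pass to transverse position space. Write $\omega_1=z\omega$ and $\omega_2=\tilde z\omega$, with $\tilde z=1-z$. Two waves at $x_1$ and $x_2$ merge at $x_3=zx_1+\tilde zx_2$, with phase $e^{i\omega\bar v}$, where $\bar v=z\Phi(x_1)+\tilde z\Phi(x_2)$. The polarizations are $A_j=T(x_j)$. Negative $\omega$ gives the complex conjugate of positive $\omega$, and the integral over $\omega>0$ produces
\begin{equation}
\mathcal G(\bar v,\rho_3)=\int_0^\infty\! \omega\,d\omega\int dv\,e^{i\omega(\bar v-v)}\gamma(v,\rho_3)
=\int\frac{\partial_v\gamma(v,\rho_3)\,dv}{\bar v-v+i0}.
\label{G}
\end{equation}
This function is elementary, because the exponents in (\ref{gamma}) are rational. The $z$ contour follows the real axis, passing above $z=0$ and below $z=1$.

The Fourier transform of $P_aP_b/P^2$ is
\[
\frac{\delta_{ab}-ne_ae_b}{\Omega|x_1-x_2|^n}+\frac{x_{1a}x_{1b}}{\rho_1^2}\,\delta^n(x_1-x_2),\qquad e=\frac{x_1-x_2}{|x_1-x_2|},
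\]
provided the first term is integrated with a thin layer around $\rho_1=\rho_2$ removed. The $\delta_{ab}$ term drops out of (\ref{W}), since $\sum_{\rm cyc}1/\omega_1\omega_2=0$.

Let $\varphi_j$ be the angle between $x_j$ and $e$, let $\varphi_{ij}=\varphi_i-\varphi_j$, and put $\beta=1-1/n$. Then
\begin{equation}
W(e)=\sum_{\rm cyc}\Big(\frac{\beta}{\omega_3^2}-\frac1{4\omega_1\omega_2}\Big)\big(\beta-\sin^2\varphi_{12}-\sin^2\varphi_3\big).
\label{Wsimple}
\end{equation}
To verify this, note that on expansion both sides depend on $n$ only through $\sum_{\rm cyc}\omega_3^{-2}[n^{-2}-n^{-1}(\cos^2\varphi_{12}+\cos^2\varphi_3)]$. We may therefore set $n=2$, where (\ref{W}) equals $\frac18\sum_{\rm cyc}(\omega_3/\omega_1\omega_2)^2\cos2(\varphi_1+\varphi_2-\varphi_3)$. Collinearity gives $\sum\omega_j\cot\varphi_j=0$, that is, $\sum_{\rm cyc}\omega_1(\zeta_2\zeta_3+\zeta_1)=0$ with $\zeta_j=e^{2i\varphi_j}$. Dividing by $\zeta_3$ and taking the real part eliminates these cosines and yields (\ref{Wsimple}).

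From now on $(\omega_1,\omega_2,\omega_3)=(z,\tilde z,-1)$. The two terms supported at $x_1=x_2$ involve
\[
\int\frac{dz}{z\tilde z}\left[\beta^2\Big(1+\frac1{z^2}+\frac1{\tilde z^2}\Big)-\frac{(n-1)(n-2)}{2n^2z\tilde z}\right]
=-2\pi i\,\frac{(n-1)(2n-1)}{n^2},
\]
and ${\rm Im}\,\mathcal G=\pi/(n+2)(n+4)$ at $\rho=1$. The rest is symmetric in $x_1\leftrightarrow x_2$, so we take $\rho_1=1$ and $\rho_2^2=t<1$. Let $\chi$ be the angle between $x_1$ and $x_2$, and define
\[
s=\sin\chi,\quad R=1-2\sqrt t\cos\chi+t,\quad Z=\rho_3^2=z+\tilde zt-z\tilde zR,\quad \bar v=\frac{z+\tilde zt^{1-n/2}}{n-2}.
\]
Denote by $\langle\cdot\rangle$ the normalized average over $0<\chi<\pi$ with weight $s^{n-2}$. Equation (\ref{c1}) becomes
\begin{equation}
c_1=-\frac{2n(2n-1)}{(n+2)(n+4)}+\frac{n^4}{(n-1)\pi^2}\int_0^1\frac{dt}{t}
\left\langle R^{-n/2}\,{\rm Re}\!\int\frac{dz}{z\tilde z}\,W\,\mathcal G(\bar v,\sqrt Z)\right\rangle ,
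\label{main}
\end{equation}
where
\[
W=\alpha_3\Big(\beta-s^2-\frac{ts^2}{RZ}\Big)+\alpha_1\Big(\beta-\frac{ts^2}{R}-\frac{z^2s^2}{Z}\Big)+\alpha_2\Big(\beta-\frac{s^2}{R}-\frac{\tilde z^2ts^2}{Z}\Big),
\]
\[
\alpha_1=\frac{\beta}{z^2}+\frac1{4\tilde z},\qquad \alpha_2=\frac{\beta}{\tilde z^2}+\frac1{4z},\qquad \alpha_3=\beta-\frac1{4z\tilde z}.
\]
Together with (\ref{eps}), this determines $\epsilon_1$ for every $D>4$.

\section{Evaluating the integral in six dimensions}

For $n=4$ put $\mu=2\bar vZ=ZU$, with $U=z+\tilde z/t$, and $p=4\mu^{-3}-3\mu^{-4}$. Equation (\ref{G}) gives $\mathcal G=-Z^2C(\mu+i0)/48$, where
\[
C(\mu)=\ln(-\mu)+(p-1)\ln(1-\mu)-\mu^{-1}+\tfrac52\mu^{-2}-3\mu^{-3}.
\]
With $M=WZ^2/z\tilde z$ and $\mathcal T=\pi^{-2}\,{\rm Re}\int MC\,dz$, we have
\begin{equation}
c_1=-\frac76-\frac{16}{9}\int_0^1\frac{dt}t\,\langle R^{-2}\mathcal T\rangle .
\label{six}
\end{equation}
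The finite poles of $M$ are $z=0,1$. The cubic $\mu(z)$ vanishes at $z_0=1/(1-t)$ and at the complex zeros $z_\pm$ of $Z$, with ${\rm Im}\,z_+>0$. Moreover,
\[
\mu-1=z\tilde z\,[(1-t)^2/t-RU]
\]
has three real zeros $0,1,z_*$, all below $z_0$.

\subsection{The $z$ integral}

Split the contour into a finite-part integral and two small semicircles. Since ${\rm Im}\,C$ is $-\pi$ for $0<\mu<1$ and $-\pi p$ for $\mu>1$, the semicircles contribute $-\frac12({\rm Res}_0-{\rm Res}_1)M(1+p)$ to $\mathcal T$. The mean of the two sides appears because the $i0$ in (\ref{G}) is removed last.

In the finite part, replace $\ln|\mu|$ and $\ln|1-\mu|$ by
\[
L_0=\ln B+\ln(z-z_0)+2\ln(z-z_-),\qquad L_1=\ln B+\ln z+\ln(z-1)+\ln(z-z_*),
\]
where $B=R(1-t)/t$. These have the required real parts and are analytic in the upper half plane, where we close the contour. Let $\psi=\frac1{2i}\ln\frac{z-z_-}{z-z_+}$, continued from $\arg(z-z_-)$ on the real axis. There are three kinds of contribution to $\mathcal T$.

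\begin{itemize}
\item Each pole $j=0,1$ gives $-\pi^{-1}{\rm Res}_jM[{\rm Im}L_0+(p-1){\rm Im}L_1]$. Here ${\rm Im}L_0=\pi+2\psi$ and ${\rm Im}L_1=\pi[\frac32-j+\Theta(z_*-j)]$, the branch point at $j$ counting one half. The point $z_0$ adds nothing to the real part.
\item Near $z_+$ we have $L_1=\ln(1-\mu)+2\pi i$, because ${\rm Im}L_1(z_+)$ is a multiple of $2\pi$ lying in $(0,3\pi)$. Only $2\pi iMp$ is singular there. It gives $-4\,{\rm Re\,Res}_{z_+}Mp=2({\rm Res}_0+{\rm Res}_1+{\rm Res}_{z_0})Mp$.
\item The arc at infinity gives $-(2/\pi){\rm Res}_\infty M\psi$, on the branch where $\psi\to0$.
\end{itemize}

Using $\psi=\frac1{2i}\int_{z_-}^{z_+}dz'/(z-z')$ to collect the terms in $\psi$, we find
\begin{equation}
\mathcal T=2({\rm Res}_1+{\rm Res}_{z_0})Mp+\sum_{j=0,1}\Theta(z_*-j)\,{\rm Res}_jM(1-p)+\frac1{i\pi}\int_{z_-}^{z_+}\!M\,dz .
\label{three}
\end{equation}
The last path crosses the real axis at $z<0$. Call $I_1,I_2,I_3$ the contributions of these three terms to the integral in (\ref{six}).

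\subsection{The first term}

Set $y=-\tilde z/z$, $\tilde y=1-y$, $\kappa=yt$, $t'=y^2t$ and $E=1-\kappa$. Then $Z=Y/\tilde y^2$ with $Y=1-2y\sqrt t\cos\chi+t'$, and
\begin{equation}
4\alpha_3=y+1+y^{-1},\qquad 4\alpha_1=3y^2-6y+4-y^{-1},\qquad \alpha_2(y)=\alpha_1(1/y).
\label{alphas}
\end{equation}
The two poles move to $y=0,t$, and are the only ones inside $|y|=1$. On this circle, Gegenbauer expansions of the powers of $R$ and $Y$ give
\[
\begin{array}{ll}
\langle R^{-2}Y^{-1}\rangle=\frac1{(1-t)E^2}, &
\langle R^{-2}Y^{-2}\rangle=\frac{1+\kappa}{(1-t)(1-t')E^3},\\[2mm]
\langle s^2R^{-2}Y^{-1}\rangle=\frac{1+2E-t'}{4E^2}, &
\langle s^2R^{-3}Y^{-1}\rangle=\frac{3E+\kappa^2-t'}{4(1-t)E^3},\\[2mm]
\langle s^2R^{-2}Y^{-2}\rangle=\frac{2+E}{4E^3}, &
\langle s^2R^{-3}Y^{-2}\rangle=\frac{3}{4(1-t)E^4},\\[2mm]
\langle s^2R^{-2}Y^{-3}\rangle=\frac{3}{4(1-t')E^4},\qquad &
\langle s^2R^{-3}Y^{-3}\rangle=\frac{3(1+\kappa)}{4(1-t)(1-t')E^5}.
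\end{array}
\]
The factors $1-t$ and $1-t'$ cancel in $b_m=16y\langle WR^{-2}Y^{-m}\rangle$, because $E^2-\tilde y^2t=(1-t)(1-t')$. With $\sigma=1+y+y^2$ and $f_j=j+1+5y+5y^2-(j+2)y^3$,
\[
b_1=\sum_{j\ge1}\tfrac12j(j+3)f_j\,\kappa^j,\qquad
b_2=\sigma\sum_{j\ge1}\tfrac14j(j+1)(j+3)(j+4)\,\kappa^j .
\]
In terms of $\nu=t/(y-t)$,
\[
8I_1=\int_0^1\frac{dt}t\oint\frac{dy}{2\pi i\,y^2}\,\big(4\tilde y^5\nu^3b_1+3\tilde y^8\nu^4b_2\big).
\]
Expand $\nu^{r+1}=\sum_{m\ge1}{m-1\choose r}(t/y)^m$. A monomial $y^k\kappa^j$ selects $m=j+k-1$, and its $t$ integral is $1/(2j+k-1)$. If $\sum g_ky^k$ is divisible by $\tilde y^{\,r}$, polynomial division in $k$ gives
\[
\sum_k\frac{g_k}{2j+k-1}{j+k-2\choose r}={-j-1\choose r}\int_0^1y^{2j-2}\sum_kg_ky^k\,dy .
\]
This includes the spurious term $j=1$, $k=0$, which has $m=0$. Its value $16-30=-14$ must be subtracted. With $(j)_4=j(j+1)(j+2)(j+3)$, we obtain
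\begin{eqnarray*}
8I_1-14&=&\sum_{j\ge1}(j)_4\int_0^1y^{2j-2}\Big[\tilde y^5f_j-\tfrac18(j+1)(j+3)(j+4)\,\tilde y^8\sigma\Big]dy\\
&=&\int_0^1\left[\frac{120y(2-y)\sigma}{(1+y)^6}+\frac{24(2y^3+5y^2+5y-3)}{(1+y)^5}-\frac{630y^2\sigma}{(1+y)^8}\right]dy\\
&=&-\frac94 .
\end{eqnarray*}
The terms of the series are $O(j^{-2})$ in absolute integral, which justifies the interchanges. Hence $I_1=47/32$.

\subsection{The second term}

Use the angles $a=\varphi_1$ and $b=\varphi_2$, for which $\chi=b-a$, $\sqrt t=\sin a/\sin b$ and $R=s^2/\sin^2b$. The measure is
\begin{equation}
\frac{dt}t\,\langle R^{-2}\,\cdot\,\rangle=\frac4\pi\,\frac{\sin^3b}{s\sin a}\,da\,db,\qquad 0<a<b,\quad a+b<\pi .
\label{measure}
\end{equation}
Put $\lambda=\frac34-\sin^2a$. Near $z=0$ we have $M\simeq3\lambda t^2/4z^3$ and $1-p\simeq6(\mu-1)^2$, so
\[
{\rm Res}_0M(1-p)=\tfrac92\lambda\,[R-(1-t)^2]^2,\qquad R-(1-t)^2=-\frac{s^2\sin a\,\sin(a+2b)}{\sin^4b}.
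\]
The condition $z_*>0$ is $a+2b>\pi$. After relabelling, the pole at $z=1$ continues the same integrand to $a>b$. Therefore
\[
I_2=\frac9{2\pi}\int_0^\pi\frac{db}{\sin^5b}\int_{\max(0,\pi-2b)}^{\pi-b}\sin3a\,\sin^3(b-a)\,\sin^2(a+2b)\,da .
\]
A primitive of 32 times the inner integrand is $5a\cos3b$ plus a sum of sines. The term $5a\cos3b$ cancels under $b\to\pi-b$. Writing $S_k=\sin kb$, the sum of sines takes the values
\[
\begin{array}{ll}
\frac{17}4S_1+\frac12S_3-2S_5+\frac{11}8S_7+\frac13S_9-\frac14S_{11}\qquad & (a=\pi-b),\\[1.5mm]
\frac94S_3+\frac12S_9-\frac1{24}S_{15} & (a=\pi-2b),\\[1.5mm]
-\frac{39}8S_1-\frac16S_3+\frac94S_5-\frac34S_7 & (a=0).
\end{array}
\]
The full integrand is regular, so we may take finite parts term by term. For odd $k$, the finite-part mean of $S_k/S_1^5$ over a half or whole period is $16{(k+3)/2\choose4}$. The three lines thus have means $18$, $36$ and $-24$, and
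\[
I_2=\frac{9}{64\pi}\Big(18\pi-36\,\frac\pi2+24\,\frac\pi2\Big)=\frac{27}{16}.
\]

\subsection{The third term}

Let $l_j=\cot\varphi_j$, $l=zl_1+\tilde zl_2$, $u_j=l_j-l$, $X_j=1+l_j^2$, $X=1+l^2$ and $\Delta=l_1-l_2$. Then $y=u_1/u_2$ in (\ref{alphas}), and
\[
W=\alpha_3\Big(\frac34-\frac{\Delta^2}{X_1X_2}-\frac1X\Big)+\alpha_1\Big(\frac34-\frac1{X_1}-\frac{u_2^2}{X_2X}\Big)+\alpha_2\Big(\frac34-\frac1{X_2}-\frac{u_1^2}{X_1X}\Big).
\]
By (\ref{measure}),
\[
I_3=\frac1{i\pi^2}\int_{l_1>|l_2|}\frac{dl_1dl_2}{X_1^2X_2^2}\int_{-i}^{i}Q\,dl,\qquad Q=-\frac{4X^2W}{u_1u_2},
\]
along a path passing to the left of $l_2$. Replace it by the straight path $l=i\eta$, subtracting $2\pi i\,{\rm Res}_{l=l_2}Q$ when $l_2<0$.

By symmetry, the straight path contributes one quarter of its integral over the whole $(l_1,l_2)$ plane. For $\eta>0$ and $h=1+\eta$, residues at $l_1=-i$ give
\[
\int\frac{u_1^kdl_1}{X_1^2}=\frac\pi2(-ih)^k\Big(1-\frac kh\Big),\qquad
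\int\frac{u_1^kdl_1}{X_1^3}=\frac\pi8(-ih)^k\Big(3-\frac{3k}h+\frac{k(k-1)}{h^2}\Big).
\]
Applying these to each monomial of $Q$,
\[
\frac1{\pi^2}\int_{\mathbb R^2}\frac{Q\,dl_1dl_2}{X_1^2X_2^2}=\frac9{32}(1+\eta^2)-\frac{9}{2(1+\eta)^3}.
\]
The contribution to $I_3$ is half the integral of this over $0<\eta<1$, namely $-21/32$.

This interchange of integrations needs one check, since the path crosses a multiple pole when $l_2=0$ (or, symmetrically, $l_1=0$). Up to a simple pole, the singular part of $Q$ at $l=l_2$ is that of $3\lambda\Delta^2X^2/[(l-l_2)^3(l_1-l)]$, with $\lambda=\frac34-1/X_1$. The resulting terms supported at $l_2=0$ are constant multiples of $\int_0^\infty\lambda X_1^{-2}dl_1$, which vanishes.

Finally,
\[
X_2^{-2}\,{\rm Res}_{l=l_2}Q=\lambda\left[\frac9\Delta+\frac{18l_1-6l_2}{X_2}-\frac{16\Delta}{X_2^2}\right]-\frac{12l_1}{X_1X_2}.
\]
Its integral over $-l_1<l_2<0$ is
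\[
\lambda\left[9\ln2+10l_1\arctan l_1+3\ln X_1-\frac{16l_1^2}{X_1}\right]-\frac{12l_1\arctan l_1}{X_1}.
\]
Integrating these five terms against $dl_1/X_1^2$ over $l_1>0$ gives $(0+15+3-8-18)\pi/32=-\pi/4$. Multiplied by $-2/\pi$, this contributes $1/2$, so $I_3=-5/32$.

Altogether $I_1+I_2+I_3=(47+54-5)/32=3$. By (\ref{six}) and (\ref{eps}),
\[
c_1=-\frac76-\frac{16}3=-\frac{13}2,\qquad \epsilon_1=\frac14\Big(1-\frac{13}2\Big)=-\frac{11}8 ,
\]
which establishes (\ref{result}).

\section{Does second order close the gap?}

Sperhake, Cook and Wang\cite{SCW} extrapolated simulations of black hole collisions to the speed of light. In $D=6$ they found $\epsilon=(7.7\pm0.8)\%$, far below the first order value $1/3$, and asked whether second order would remove the difference. Equation (\ref{result}) shows that neither of the two proposed second order prescriptions does.

The first\cite{CHS} truncates (\ref{series}) after $\epsilon_1$. It gives $\epsilon_0+\frac23\epsilon_1=-7/12$, which is negative and so cannot serve as an estimate.

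The second, which gave $16.4\%$ in four dimensions\cite{DP}, truncates the news function to $N_0+N_2\sin^2\theta$ and then squares it. Normalize the $L^2$ norm in rescaled retarded time so that $\|N_0\|^2=\epsilon_0$ and $2(N_0,N_2)=\epsilon_1$. The Cauchy-Schwarz inequality gives $\|N_2\|^2\ge\epsilon_1^2/4\epsilon_0=363/256$. In $D=6$, therefore,
\[
\epsilon_{\rm 2nd\ order}=\epsilon_0+\frac23\epsilon_1+\frac8{15}\|N_2\|^2\ \ge\ \frac{83}{480}\simeq17.3\% .
\]
This bounds the estimate, not the true inelasticity. It is more than twice the extrapolated numerical value, so the agreement found in four dimensions does not carry over to six.

The question of simplicity raised in Ref.~\refcite{CHRS} receives a partial answer. In $D=6$ the complete second order coefficient is again a simple rational number. The evaluation, however, relies on the shock front $2v\rho^2=1$ being a cubic, which a line through two of its points meets only once more. We have not evaluated (\ref{main}) in other dimensions, and whether it is a rational function of $D$ remains open.

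\end{document}
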